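\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\poly}{\mathrm{poly}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\ACC}{\mathrm{ACC}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\EXP}{\mathrm{EXP}}
\newcommand{\NEXP}{\mathrm{NEXP}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\Ppoly}{\mathrm{P/poly}}
\newcommand{\PSPACE}{\mathrm{PSPACE}}
\newcommand{\TQBF}{\mathrm{TQBF}}
\newcommand{\sd}{\mathrm{SizeDepth}}
\newcommand{\Rm}{\mathcal{R}^p_m}
\newcommand{\Prob}{\mathop{\mathrm{Prob}}}

\title{Circuit Lower Bounds with Arbitrary Help Functions}
\author{Claude}
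\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We study constant-depth circuits whose inputs are the values of
  arbitrary help functions. Arvind and Srinivasan asked for a function
  that is hard for such circuits and can be computed from the help
  functions in exponential time. We show that nondeterministic
  exponential time suffices. For every family of quasipolynomially
  many help functions, the standard complete problem for
  nondeterministic time $2^{O(n)}$ relative to the family has no
  $\ACC^0$ circuits of quasipolynomial size over that family. We also
  show that $\NEXP$ is not polynomial-time many-one reducible to
  $\ACC^0$, and is not even Turing reducible to it with $n^{o(1)}$
  queries. The many-one statement was known for $\E^{\NP}$. For $\NEXP$
  it was, to our knowledge, open already for circuits of depth two. The
  deterministic version of the question remains open.
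\end{abstract}

\section{Introduction}

Superpolynomial circuit lower bounds for explicit functions are known
only in restricted models, and constant-depth circuits are among the
best understood of these. Parity is hard for $\AC^0$ \cite{FSS,Ha}, and
majority is hard for constant-depth circuits that can also count modulo
a fixed prime \cite{Ra,Sm}. For $\ACC^0$, where any fixed modulus is
allowed, Williams \cite{Wi14} proved that $\NEXP$ has no circuits of
polynomial size. Murray and Williams \cite{MW} replaced $\NEXP$ by
nondeterministic quasipolynomial time.

Each of these proofs depends on the circuit reading its input bits
directly. Arvind and Srinivasan \cite{AS} asked what survives when the
circuit also receives the values $h_1(x),\ldots,h_m(x)$ of arbitrary
\emph{help functions}. The hard function must now depend on the $h_i$,
since any fixed function could be one of them. For Boolean circuits
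their paper raises two problems.

\begin{enumerate}
\item Given quasipolynomially many help functions on $\bits^n$, find an
  explicit function that polynomial size constant-depth circuits cannot
  compute from them.

\item Show that $\EXP\nsubseteq\Rm(\AC^0)$. Here $\Rm(\mathcal{C})$ is
  the class of languages with a polynomial-time many-one reduction to a
  language in $\mathcal{C}$. This is the uniform case of the first
  problem, in which the help functions are the output bits of the
  reduction.
\end{enumerate}

They showed that both would follow from a good enough algorithm for the
Remote Point Problem of Alon, Panigrahy and Yekhanin \cite{APY}. That
problem asks for a vector far in Hamming distance from a given
$k$-dimensional subspace of $\F_2^N$. For $k\geq\log N$ the best known
polynomial-time algorithms reach distance $\Omega(N\log N/k)$
\cite{APY,Vo}, which is much too small for this purpose. Li, Ren and
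Zhong \cite{LRZ} prove conditional hardness results for the Remote Point
Problem, even against nondeterministic algorithms.

The strongest earlier result on the two problems is due to Chen, Huang,
Li and Ren \cite{CHLR}. They solve the first problem for $\ACC^0$ by an
algorithm with an $\NP$ oracle, and deduce that
$\E^{\NP}\nsubseteq\Rm(\ACC^0)$. Whether all of $\E$ reduces to
polynomial size DNFs is listed as open in \cite{LRZ}. Thus the bound
with help functions has stayed at $\E^{\NP}$, while without them it is
known for $\NEXP$.

In \cite{AS} a function is \emph{explicit} if it can be computed in
deterministic time $2^{n^{O(1)}}$ from the help functions. In this paper
we call a language \emph{nondeterministically explicit} if it is
accepted in nondeterministic time $2^{n^{O(1)}}$ with oracle access to
the help functions.

\subsection*{Contributions of this paper}

\begin{enumerate}
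\item We solve the first problem with a nondeterministically explicit
  function (Theorem~\ref{thm_main}). One nondeterministic oracle
  machine, running in time $2^{O(n)}$, works for all help functions. Its
  language is hard for $\ACC^0$ circuits of quasipolynomial size. The
  help functions need not be computable.

\item We prove that $\NEXP\nsubseteq\Rm(\ACC^0)$, and more generally that
  no language in $\ACC^0$ is $\NEXP$-hard under polynomial-time Turing
  reductions with $n^{o(1)}$ queries (Theorem~\ref{thm_turing}). It
  follows that no sparse set is $\NEXP$-hard under truth-table
  reductions that combine the answers in constant depth.

\item For every family of subspaces $V_n\subseteq\F_2^{2^n}$ of
  dimension quasipolynomial in $n$, we obtain a nondeterministically
  explicit point at relative distance almost $1/2$ from $V_n$ in some
  weighted Hamming metric (Corollary~\ref{coro_remote}).
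\end{enumerate}

We do not solve the problems of \cite{AS} in their deterministic form.
Moreover, our hard function is hard at infinitely many input lengths,
and its machine may consult the help functions at other lengths. The
algorithm of \cite{CHLR} has neither of the last two limitations, and it
also gives average-case hardness.

The proof follows Williams's algorithmic method, which turns a small
circuit for the witness of a nondeterministic computation into a faster
simulation of that computation. A circuit with help functions gives no
such saving, because the help functions have a truth table as long as
the witness. A way around this, developed in \cite{AC,BHPT,RSW,CHLR}, is
to arrange the witness as a matrix and to compress the rows separately,
all over the same help functions. This shows that \emph{some} row is
hard (Sections~\ref{section_decomp} and~\ref{section_row}).

The difficulty is to name that row. The row number cannot be made part
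of the input, for then the help functions would see it, and different
rows would get different help. Testing whether a row is hard is a
universal statement about all small circuits, which a nondeterministic
machine has no apparent way to check. We resolve this by using the
assumption that the lower bound fails. Under that assumption, witnesses
of all nondeterministic exponential-time computations have short
descriptions. Exhaustive search over these descriptions then finds the
matrix and also tests its rows, deterministically
(Section~\ref{section_lower}). For polynomial-time help functions the
short descriptions come from the easy witness lemma of Impagliazzo,
Kabanets and Wigderson \cite{IKW}. Their proof does not relativize, and
Section~\ref{section_witness} proves a version for arbitrary help
functions.

\section{Constant Depth Circuits with Help Functions}
\label{section_model}

An $\AC^0_d[q]$ circuit has depth at most $d$. It consists of NOT gates
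and of AND, OR and $\mathrm{MOD}_q$ gates of unbounded fan-in. The
\emph{size} of a circuit is its number of gates and wires. The class
$\ACC^0$ consists of the languages that have $\AC^0_d[q]$ circuits of
polynomial size for some constants $d$ and $q$. A function of $n$ is
\emph{quasipolynomial} if it is at most $2^{(\log n)^{O(1)}}$. Such
functions are closed under products and composition.

We extend the notation of \cite{AS} by a modulus. For a list
$Z=(g_1,\ldots,g_m)$ of Boolean functions on $\bits^n$, let
$\sd^q_Z(s,d)$ be the set of functions
\[
x\longmapsto C(g_1(x),\ldots,g_m(x)),
\]
where $C$ is an $\AC^0_d[q]$ circuit of size at most $s$. The input bits
may be placed among the $g_i$, so they need no separate mention.

Any set of strings $H$ defines help functions $h_1,h_2,\ldots$ on inputs
of all lengths: $h_i(x)=1$ if and only if $\langle x,i\rangle\in H$,
with $i$ written in binary. Every choice of help functions, one list for
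each input length, arises in this way.

\begin{definition}
  A language $L$ has \emph{quasipolynomial size circuits with help $H$}
  if there is a quasipolynomial $s$ such that, for every large $n$, some
  circuit $C$ of size at most $s(n)$ satisfies
  \[
  L(x)=C(h_1(x),\ldots,h_{s(n)}(x))\qquad\text{for all }x\in\bits^n .
  \]
  If all these circuits can be taken to be $\AC^0_d[q]$ circuits for
  fixed $d$ and $q$, we speak of $\ACC^0$ circuits with help $H$.
\end{definition}

Let $M_1,M_2,\ldots$ be a standard enumeration of the nondeterministic
multitape oracle Turing machines. Define
\[
K^H=\{x : x \text{ begins with } 1^e0, \text{ and $M_e$ with oracle $H$
  accepts $x$ within $2^{|x|}$ steps}\}.
\]
A universal machine, which does not depend on $H$, accepts $K^H$ in
nondeterministic time $2^{O(n)}$ with oracle $H$. The language
$K=K^{\emptyset}$ is $\NEXP$-complete under polynomial-time many-one
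reductions. Our main result is the following.

\begin{theorem}\label{thm_main}
  For every $H$, the language $K^H$ has no quasipolynomial size $\ACC^0$
  circuits with help $H$.
\end{theorem}

When the help functions are just the input bits, this is the lower bound
of \cite{Wi14}. We prove Theorem~\ref{thm_main} in
Section~\ref{subsec_arbitrary}.

\section{Decomposition of Nondeterministic Computations}
\label{section_decomp}

In this section we encode a nondeterministic computation as a matrix
whose correctness can be checked by a constant number of tests, each
ranging over a product of a set of rows and a set of columns. The
rectangular PCPs of \cite{BHPT} have a similar structure. We need no
gap, so the division of a computation into blocks, as in \cite{HPV},
is enough. In this section and the next, algorithms run on a
random-access machine unless we say otherwise.

We use the nondeterministic time hierarchy for unary languages and the
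efficient simulation of machines by circuits.

\begin{theorem}\label{thm_zak}{\rm\cite{Za}}
  There is a language $A\subseteq 1^*$ that some nondeterministic
  multitape Turing machine accepts in time $O(4^\ell)$ on input
  $1^\ell$, but that no such machine accepts in time $O(4^\ell/\ell)$.
\end{theorem}

\begin{theorem}\label{thm_pf}{\rm\cite{PF,Ck}}
  The outcome of $t$ steps of a fixed deterministic multitape Turing
  machine, on inputs of a given length at most $t$, is computed by a
  circuit of $O(t\log t)$ NAND gates of fan-in two. The circuit can be
  constructed in time $t\cdot\poly(\log t)$.
\end{theorem}

Fix $A$, and fix a $\kappa$-tape machine for it that has at most two
choices per step, halts within $c_04^\ell$ steps, and idles after
halting. Let $B=c_02^\ell$. Cut the computation into $2^\ell$
\emph{phases} of $B$ steps, indexed by $y\in\bits^\ell$ in lexicographic
order. Cut each tape into \emph{blocks} of $B$ cells, so that the input
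lies in a block that is scanned initially.

During a phase, a head stays within the block where it starts the phase
and the two neighbouring blocks. We say that these $3\kappa$ blocks
occupy the \emph{slots} $1,\ldots,3\kappa$ of the phase, in a fixed
order. A \emph{record} of a phase is a bit string of length $O(B)$, in a
fixed format, that contains
\begin{itemize}
\item a \emph{header} of $O(\ell)$ bits, giving the state and the head
  positions at the start and at the end of the phase,
\item the contents of each slot at the start and at the end of the
  phase, where the blank symbol is encoded by zeros, and
\item the $B$ nondeterministic choices.
\end{itemize}
A multitape Turing machine can check in time $B\cdot\poly(\ell)$ that a
record describes $B$ legal steps. By Theorem~\ref{thm_pf} we can
construct, in time $2^\ell\poly(\ell)$, a NAND circuit $\Gamma$ that
makes this check. Let $R=2^\ell\poly(\ell)$ be the number of its nodes,
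counting both inputs and gates.

\begin{definition}
  Let $W$ be a Boolean matrix whose rows are indexed by the nodes of
  $\Gamma$ and whose columns are indexed by the phases. We call $W$
  \emph{valid for $\ell$} if the following hold.
  \begin{enumerate}
  \item[(a)] Each column lists the values of the nodes of $\Gamma$ on a
    record that $\Gamma$ accepts.
  \item[(b)] The first record starts with the initial state, head
    positions and slot contents. Every later record starts with the
    state and head positions with which the previous one ends. The last
    record ends in an accepting state.
  \item[(c)] In every phase but the first, each block in a slot starts
    with the contents it had at the end of the last earlier phase in
    which it occupied a slot. If there is no such phase, it starts
    blank.
  \end{enumerate}
\end{definition}

An accepting computation yields a valid matrix. Conversely, let $W$ be
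valid, and suppose that the records before phase $y$ describe a legal
computation. By (b) and (c), the record of phase $y$ starts from the
configuration reached so far, and by (a) it continues the computation
legally. By induction $W$ describes an accepting computation. Hence
\begin{equation}\label{eq_valid}
1^\ell\in A\iff\text{some matrix is valid for $\ell$.}
\end{equation}

A \emph{product test} consists of two lists. The first, $U$, contains
tuples $(u_1,u_2,u_3,\varphi)$, where the $u_i$ are rows and $\varphi$
is a Boolean function of three bits. The second, $Y$, contains triples
of columns. The matrix $W$ \emph{passes} the test if
\[
\varphi\bigl(W(u_1,y_1),W(u_2,y_2),W(u_3,y_3)\bigr)=1
\]
for all $(u_1,u_2,u_3,\varphi)\in U$ and all $(y_1,y_2,y_3)\in Y$.

\begin{lemma}\label{lemma_decomp}
  There is an algorithm that, given $\ell$ and access to the entries of
  $W$, runs in time $2^\ell\poly(\ell)$ and either rejects or outputs
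  $O(1)$ product tests, each with $|U|\leq 2^\ell\poly(\ell)$ and
  $|Y|\leq 2^\ell$. The matrix $W$ is valid if and only if the algorithm
  does not reject and $W$ passes all these tests.
\end{lemma}
\begin{proof}
  The algorithm reads the first column and the headers of all columns.
  It rejects if (b) fails.

  Condition (a) is a single product test. The list $U$ has one tuple for
  each gate of $\Gamma$, stating that the gate is the NAND of its two
  inputs, and one tuple stating that the output is $1$. The list $Y$
  consists of all triples $(y,y,y)$.

  The headers determine which block occupies each slot in each phase. By
  sorting, we find for every such occurrence the previous occurrence of
  the same block, if there is one. For each pair of slots
  $(\alpha,\beta)$ we now form a product test. Its list $Y$ contains
  $(y,y',y')$ whenever the block in slot $\alpha$ of phase $y$ last
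  occurred in slot $\beta$ of phase $y'$. Its list $U$ has one tuple for
  each bit position $j$ in a block. In this tuple $u_1$ is the row of
  the $j$th starting bit of slot $\alpha$, both $u_2$ and $u_3$ are the
  row of the $j$th final bit of slot $\beta$, and $\varphi$ states that
  its first two arguments are equal.

  For each slot $\alpha$, one more test states that all starting bits of
  slot $\alpha$ are $0$. It ranges over the phases, other than the
  first, in which that slot holds a block with no previous occurrence.
  These $9\kappa^2+3\kappa$ tests together express (c).
\end{proof}

\section{Matrices with a Hard Row}
\label{section_row}

We view each row of a matrix as a Boolean function on $\bits^\ell$. Our
goal in this section is to show that a valid matrix has a hard row, no
matter what the help functions are. We need two tools from Williams's
satisfiability algorithm.

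\begin{theorem}\label{thm_sym}{\rm\cite{BT,AG,Wi14}}
  For all $d$ and $q$ there is a constant $c\geq1$ with the following
  property. Given an $\AC^0_d[q]$ circuit of size at most $s$, where $s$
  is large, let $t=\lceil(\log s)^c\rceil$. In time $2^{O(t)}$ we can
  compute a list of at most $2^t$ conjunctions, each of at most $t$
  literals, and a table that determines the output of the circuit from
  the number of satisfied conjunctions in the list.
\end{theorem}

\begin{theorem}\label{thm_rect}{\rm\cite{Co,Wi14}}
  The integer product of an $N\times N^{0.1}$ zero-one matrix and an
  $N^{0.1}\times N$ zero-one matrix can be computed in time
  $N^2\poly(\log N)$.
\end{theorem}

For rational constants $0<\epsilon\leq 1/2$ and $\delta>0$ we write
\[
m=m(\ell)=2^{\lfloor\ell^{1-\epsilon}\rfloor},\qquad
\sigma=\sigma(\ell)=2^{\lfloor\ell^{\delta}\rfloor}.
\]
The next lemma is a form of the satisfying-pairs algorithm of
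\cite{CHLR}. We give the proof because we let the number of inputs be
much larger than the circuit size.

\begin{lemma}\label{lemma_batch}
  For all $d$, $q$ and $\epsilon$ there is a $\delta\in(0,1/4]$ for which
  the following problem can be solved deterministically in time
  $4^\ell\poly(\ell)/\sigma$. We are given $2^\ell\poly(\ell)$ many
  $\AC^0_d[q]$ circuits of size at most $4\sigma$ on $3m$ inputs, and at
  most $2^\ell$ strings of length $3m$. We must decide whether some
  circuit accepts some string.
\end{lemma}
\begin{proof}
  Let $c$ be an integer constant for Theorem~\ref{thm_sym} at depth
  $d+1$, and set $\delta=\epsilon/(2c)$. By repeating strings we may
  assume that there are exactly $2^\ell$ of them. Divide them into
  $N=2^\ell/\sigma$ groups of $\sigma$ strings, and concatenate each group
  into one string of length $3m\sigma$.

  For each circuit $D$, let $D^{\vee}$ be the OR of $\sigma$ copies of $D$
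  on disjoint inputs. It has size $O(\sigma^2)$, and it accepts a group
  exactly when $D$ accepts a member of the group. Apply
  Theorem~\ref{thm_sym} to each $D^\vee$. Here
  $t=O(\ell^{c\delta})=O(\ell^{\epsilon/2})$.

  Let $I$ be the set of pairs $(\gamma,j)$, where $\gamma$ is a
  conjunction of at most $t$ literals on the $3m\sigma$ variables and
  $1\leq j\leq 2^t$. For large $\ell$,
  \[
  |I|\leq(6m\sigma+1)^t\,2^t=2^{O(\ell^{1-\epsilon/2})}\leq N^{0.1}.
  \]
  Let $P(D,(\gamma,j))=1$ if $\gamma$ occurs at least $j$ times in the
  list for $D^\vee$. Let $Q((\gamma,j),z)=1$ if the group $z$ satisfies
  $\gamma$. All other entries of $P$ and $Q$ are $0$. Both matrices can
  be written down in time $2^{\ell+o(\ell)}$.

  The $(D,z)$ entry of $PQ$ is the number of conjunctions in the list for
  $D^\vee$ that $z$ satisfies, so one table lookup gives $D^\vee(z)$. We
  compute $PQ$ by applying Theorem~\ref{thm_rect} to $N$ rows of $P$ at a
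  time. The total time is $2^\ell N\poly(\ell)=4^\ell\poly(\ell)/\sigma$.
\end{proof}

\begin{theorem}\label{thm_row}
  For all $d$, $q$ and $\epsilon$ there is a $\delta\in(0,1/4]$ such that
  the following holds for infinitely many $\ell$. There is a matrix
  valid for $\ell$, and for every such matrix $W$ and every list $Z$ of
  $m(\ell)$ Boolean functions on $\bits^\ell$, some row of $W$ lies
  outside $\sd^q_Z(\sigma(\ell),d)$.
\end{theorem}
\begin{proof}
  Take $\delta$ from Lemma~\ref{lemma_batch} for depth $d+3$, and suppose
  that the statement is false. By (\ref{eq_valid}), for every large
  $\ell$ with $1^\ell\in A$ there are then a valid $W$ and a list $Z$
  such that all rows of $W$ are in $\sd^q_Z(\sigma,d)$. We use this to
  accept $A$ faster.

  On input $1^\ell$, guess the truth tables of $m$ functions, and let
  $Z(y)\in\bits^m$ be their values at $y$. For each row $u$, guess an
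  $\AC^0_d[q]$ circuit $D_u$ of size at most $\sigma$. These
  $2^{\ell+o(\ell)}$ bits define a matrix $W(u,y)=D_u(Z(y))$, any entry
  of which can be computed in time $2^{o(\ell)}$.

  Run the algorithm of Lemma~\ref{lemma_decomp} on $W$, which takes time
  $2^{\ell+o(\ell)}$. A product test $(U,Y)$ fails exactly when one of
  the circuits
  \[
  (z_1,z_2,z_3)\longmapsto
  \neg\varphi\bigl(D_{u_1}(z_1),D_{u_2}(z_2),D_{u_3}(z_3)\bigr),
  \qquad (u_1,u_2,u_3,\varphi)\in U,
  \]
  accepts one of the strings $(Z(y_1),Z(y_2),Z(y_3))$ with
  $(y_1,y_2,y_3)\in Y$. These circuits have depth at most $d+3$ and size
  at most $3\sigma+O(1)\leq4\sigma$. So Lemma~\ref{lemma_batch} evaluates
  each test in time $4^\ell\poly(\ell)/\sigma$. Accept if $W$ is valid.

  By (\ref{eq_valid}) this algorithm accepts only members of $A$, and by
  our assumption it accepts all long enough members. A nondeterministic
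  random-access machine running in time $t$ can be simulated by a
  nondeterministic multitape Turing machine in time $t\cdot\poly(\log t)$
  \cite{GS}. Since $\sigma$ is superpolynomial in $\ell$, the language $A$
  is accepted in time $O(4^\ell/\ell)$. This contradicts
  Theorem~\ref{thm_zak}.
\end{proof}

\section{Witnesses from Circuits with Help Functions}
\label{section_witness}

A \emph{verifier} is a deterministic oracle machine $V$ that takes a pair
$(w,y)$ with $|y|=2^{|w|}$ and runs in time $2^{O(|w|)}$. Relative to an
oracle $O$, we call $y$ a \emph{witness} for $w$ if $V^O$ accepts
$(w,y)$. We regard $y$ as the truth table of a function of $|w|$ bits. An
\emph{$O$-oracle circuit} may use gates that decide membership in $O$,
in addition to Boolean gates of fan-in two.

\begin{definition}
  An oracle $O$ \emph{has polynomial witnesses} if for every verifier
  there is a polynomial $b$ with the following property. Every $w$ that
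  has a witness has one that is computed by an $O$-oracle circuit of size
  at most $b(|w|)$. \emph{Quasipolynomial witnesses} are defined in the
  same way, with $b$ quasipolynomial.
\end{definition}

In this language, the easy witness lemma reads as follows.

\begin{theorem}\label{thm_ikw}{\rm\cite{IKW,Wi13}}
  If $\NEXP\subseteq\Ppoly$, then the empty oracle has polynomial
  witnesses.
\end{theorem}

The main result of this section is a version for arbitrary help
functions. It places no restriction on the depth of the circuits.

\begin{theorem}\label{thm_collapse}
  If $K^H$ has quasipolynomial size circuits with help $H$, then $H$ has
  quasipolynomial witnesses.
\end{theorem}

The proof of Theorem~\ref{thm_ikw} uses a hard witness to derandomize a
Merlin--Arthur protocol for a diagonal language, and we keep this plan.
The protocol comes from arithmetization, which is not available for a
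computation that queries an arbitrary oracle (see \cite{BFT}). We
therefore diagonalize on only a few inputs. The values of the help
functions on these inputs form a short string, and given that string the
diagonalization is an ordinary $\PSPACE$ computation.

We use two known results. The first is $\mathrm{IP}=\PSPACE$, with the
honest prover computed from the language $\TQBF$ of true quantified
Boolean formulas.

\begin{theorem}\label{thm_ip}{\rm\cite{LFKN,Sh}}
  There is a probabilistic polynomial-time oracle machine $P$ with the
  following properties. With oracle $\TQBF$ it accepts every true
  quantified Boolean formula with probability $1$. With any oracle it
  accepts every false formula with probability at most $1/2$.
\end{theorem}

The second is the Nisan--Wigderson generator applied to an encoded truth
table \cite{NW,STV}. Klivans and van Melkebeek observed that the analysis
of such generators holds relative to every oracle.

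\begin{theorem}\label{thm_nw}{\rm\cite{NW,STV,KvM}}
  There are a constant $g$ and a deterministic algorithm that, given
  $y\in\bits^{2^\nu}$ and $p$ with $\nu\leq p\leq2^\nu$, outputs a list
  $G(y,p)\subseteq\bits^p$ in time $2^{O(\nu^2)}$. For every oracle $O$,
  if $y$ has no $O$-oracle circuit of size at most $p^g$, then every
  $O$-oracle circuit of size at most $p$ that rejects at least half of
  the strings in $\bits^p$ rejects some string in $G(y,p)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm_collapse}]
  Let $s(n)$ bound the size of the circuits for $K^H$ and the number of
  help functions they use. After increasing $s$, we may assume that the
  circuits have fan-in two and that $s(n)=2^{\lceil\log n\rceil^k}$ for
  some integer $k\geq1$. Fix a verifier $V$.

  We first observe that $\TQBF$ has $H$-oracle circuits of
  quasipolynomial size. Indeed, there is an index $e_0$ such that a long
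  formula $\phi$ is true if and only if
  $1^{e_0}0\,0^{|\phi|^2}1\phi\in K^H$, because the padding leaves enough
  time to evaluate $\phi$. In the circuit for $K^H$, each help function
  can be evaluated by one oracle gate.

  Next we set up the diagonalization. Let $s$ be large and $J=s^2$. There
  are $2^{O(s\log s)}<2^J$ circuits of size at most $s$ on $s$ inputs.
  Hence for every $z=(z_1,\ldots,z_J)$ with $z_j\in\bits^s$, some string
  in $\bits^J$ differs from
  \[
  (C(z_1),\ldots,C(z_J))
  \]
  for all such circuits $C$. Let $\lambda(z)$ be the lexicographically
  first string with this property. It can be computed from $z$ in
  polynomial space, with no oracle. So from $z$ and $j$ we can compute,
  in polynomial time, a quantified Boolean formula $\phi_{z,j}$ that is
  true if and only if $\lambda(z)_j=1$.

  Let $\Pi$ be a list of $H$-oracle circuits, one for each length of
  query that $P$ can ask on a formula $\phi$. Let $E_{\phi,\Pi}$ be the
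  $H$-oracle circuit that takes the random bits of $P$ as input and
  simulates $P$ on $\phi$, answering its queries by $\Pi$. By the first
  observation there is an easily computed quasipolynomial $p(n)\geq n$
  with the following property. For $s=s(n)$ and every $\phi=\phi_{z,j}$,
  some $\Pi$ answers all queries according to $\TQBF$ and makes
  $E_{\phi,\Pi}$ of size at most $p(n)$.

  We now describe a nondeterministic machine with oracle $H$. Its input
  has the form
  \[
  x=\pi v,\qquad \pi=1^e0\,w\,0^{\nu^3},\qquad |w|=|v|=\nu ,
  \]
  and it rejects inputs of any other form. Note that $x$ determines $e$,
  $\nu$, $w$ and $v$. Let $n=|x|$, $s=s(n)$ and $J=s^2$, and let
  $v_1,\ldots,v_J$ be the first $J$ strings of length $\nu$. The machine
  rejects unless these strings exist and $v=v_j$ for some $j\leq J$.
  Otherwise it does the following.
  \begin{enumerate}
  \item Guess $y\in\bits^{2^\nu}$, and reject unless $V^H$ accepts
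    $(w,y)$.
  \item Query $H$ to obtain $z_i=(h_1(\pi v_i),\ldots,h_s(\pi v_i))$ for
    $1\leq i\leq J$, and compute $\phi=\phi_{z,j}$.
  \item Guess $\Pi$ of total size at most $p(n)$, and reject unless
    $E_{\phi,\Pi}$ has size at most $p(n)$.
  \item Accept if $E_{\phi,\Pi}$ accepts every string in $G(y,p(n))$.
  \end{enumerate}
  From now on let $e$ be the index of this machine, so that
  $n=\nu^3+2\nu+e+1$. For large $\nu$ we have $J\leq2^\nu$ and
  $p(n)\leq2^\nu$, and the machine runs in time $2^{O(\nu^2)}\leq2^n$.
  Thus $\pi v_j\in K^H$ if and only if the machine accepts $\pi v_j$.

  \begin{claim}\label{claim_diag}
    Let $\nu$ be large. Suppose that $w\in\bits^\nu$ has a witness, but
    none that is computed by an $H$-oracle circuit of size at most
    $p(n)^g$. Then $K^H(\pi v_j)=\lambda(z)_j$ for $1\leq j\leq J$.
  \end{claim}

  To prove the claim, suppose first that $\lambda(z)_j=1$. Then $\phi$ is
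  true. If the machine guesses any witness and a correct $\Pi$, the
  circuit $E_{\phi,\Pi}$ accepts all its inputs, and so the machine
  accepts. Now suppose that $\lambda(z)_j=0$. Then $\phi$ is false, and by
  Theorem~\ref{thm_ip} the circuit $E_{\phi,\Pi}$ rejects at least half
  of its inputs, whatever $\Pi$ is. Every $y$ that passes step~1 is hard
  enough for Theorem~\ref{thm_nw}. So step~4 rejects on every path that
  reaches it. This proves the claim.

  Let $C$ be the assumed circuit for $K^H$ at length $n$. It satisfies
  $K^H(\pi v_j)=C(z_j)$ for all $j$. By the definition of $\lambda(z)$,
  the conclusion of Claim~\ref{claim_diag} is therefore false. Hence
  every long enough $w$ that has a witness has one computed by an
  $H$-oracle circuit of size at most $p(n)^g$, and this bound is
  quasipolynomial in $|w|$. Increasing the bound by a constant covers the
  remaining strings $w$.
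\end{proof}

\begin{remark}
  The string $w$ acts as advice, and the help functions can see it
  because it is part of the input. This does no harm, since step~2 reads
  the help functions on inputs that already contain $w$. The proof also
  uses that the circuit's queries to $H$ are determined by its input. For
  a general oracle circuit there would be no short string $z$.
\end{remark}

\section{Lower Bounds for Circuits with Help Functions}
\label{section_lower}

We now combine the last two sections. The following lemma uses small
witnesses twice, first to find a valid matrix and then to find a hard row
in it. The string $a$ will describe a prefix of the input.

\begin{lemma}\label{lemma_select}
  Let $O$ be an oracle with polynomial (respectively, quasipolynomial)
  witnesses. Fix $d$, $q$ and $\epsilon$, and let $m$ and $\sigma$ be as
  in Theorem~\ref{thm_row}. Let $T$ be a deterministic algorithm with
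  oracle $O$ that, on input $(1^\ell,a)$, outputs in time
  $2^{(\ell+|a|)^{O(1)}}$ the truth tables of a list $Z_{\ell,a}$ of
  $m(\ell)$ functions on $\bits^\ell$. Then there is a deterministic
  algorithm with oracle $O$ that, on input $(1^\ell,a)$, outputs the
  truth table of a function $f_{\ell,a}:\bits^\ell\to\bits$, and has the
  following properties.
  \begin{itemize}
  \item It runs in time $2^{b(\ell+|a|)}$, where $b$ is polynomial
    (respectively, quasipolynomial).
  \item For infinitely many $\ell$ we have
    $f_{\ell,a}\notin\sd^q_{Z_{\ell,a}}(\sigma(\ell),d)$ for all $a$.
  \end{itemize}
\end{lemma}
\begin{proof}
  In this proof \emph{small} means polynomial (respectively,
  quasipolynomial). For a fixed verifier, we can decide whether $w$ has a
  witness by trying all small $O$-oracle circuits on $|w|$ inputs. If it
  has one, the search also returns a circuit for a witness. The logarithm
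  of the running time is small in $|w|$. We may assume that $\ell$ is
  large.

  The first verifier takes $w=1^{3\ell}$. It reads a matrix from the
  first $R\,2^\ell\leq2^{3\ell}$ bits of $y$, and accepts if the matrix is
  valid for $\ell$. We run the search for this verifier. If there is no
  witness, we output the zero function. Otherwise we obtain a small
  $O$-oracle circuit $\Delta$ that describes a valid matrix $W$.

  Let $c\geq1$ be such that $T$ runs in time $2^{O((\ell+|a|)^c)}$. The
  second verifier takes a string $w$ that encodes $(1^\ell,a,\Delta,u)$
  and is padded to length at least $(\ell+|a|)^c$. It runs $T$ to obtain
  $Z_{\ell,a}$, and it evaluates $\Delta$ to obtain row $u$ of $W$. It
  reads from $y$ an $\AC^0_d[q]$ circuit of size at most $\sigma(\ell)$,
  and accepts if that circuit computes row $u$ from the functions in
  $Z_{\ell,a}$. All of this takes time $2^{O(|w|)}$. The string $w$ has a
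  witness if and only if row $u$ is in
  $\sd^q_{Z_{\ell,a}}(\sigma(\ell),d)$.

  The length of $w$ is small in $\ell+|a|$. We run the search for the
  second verifier for each of the $R$ rows, and output the first row for
  which there is no witness. If every row has a witness, we output the
  zero function. The running time is as stated, because small functions
  are closed under composition. For each of the infinitely many $\ell$ in
  Theorem~\ref{thm_row}, a valid matrix exists and $W$ has a hard row for
  every $a$. The algorithm outputs such a row.
\end{proof}

\subsection{The case of arbitrary help functions}
\label{subsec_arbitrary}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
  Suppose that, for all large $n$, the language $K^H$ is computed by an
  $\AC^0_d[q]$ circuit of size at most $s(n)$ from $h_1,\ldots,h_{s(n)}$,
  where $s$ is quasipolynomial. By Theorem~\ref{thm_collapse}, $H$ has
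  quasipolynomial witnesses. We apply Lemma~\ref{lemma_select} with $O=H$
  and $\epsilon=1/2$.

  Let $a$ encode two integers $e$ and $n$ in binary, with
  $n\geq e+2\ell+2$. Define
  \[
  \pi_{\ell,a}=1^e0\,1^\ell0\,0^{\,n-e-2\ell-2},
  \]
  which has length $n-\ell$. Let $Z_{\ell,a}$ be the list of functions
  \[
  y\longmapsto h_i(\pi_{\ell,a}\,y),\qquad 1\leq i\leq m(\ell),
  \]
  on $\bits^\ell$. For all other $a$, let $Z_{\ell,a}$ consist of zero
  functions. These truth tables can be computed with oracle $H$ in time
  $2^{O(\ell+|a|)}$. The lemma gives functions $f_{\ell,a}$ that are
  computable in time $2^{b(\ell+|a|)}$, where we may take the
  quasipolynomial $b$ to be nondecreasing and integer valued.

  Consider the machine that, on input $\pi_{\ell,a}\,y$ with $|y|=\ell$,
  recovers $\ell$ and $a$ from the input, computes $f_{\ell,a}$, and
  accepts if $f_{\ell,a}(y)=1$. Let $e$ be its index. For each $\ell$, put
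  \[
  n=(\ell+b(2\ell))^2
  \]
  and let $a$ encode $e$ and $n$. Since $n$ is quasipolynomial in $\ell$,
  we have $|a|\leq\ell$ for large $\ell$. The machine then runs in time
  $\poly(n)\,2^{O(b(2\ell))}\leq2^n$, and so
  \[
  K^H(\pi_{\ell,a}\,y)=f_{\ell,a}(y)\qquad\text{for all }y\in\bits^\ell .
  \]
  Also $s(n)$ is quasipolynomial in $\ell$, so that
  $s(n)\leq\sigma(\ell)\leq m(\ell)$ for large $\ell$. The circuit for
  $K^H$ at length $n$ thus shows that
  $f_{\ell,a}\in\sd^q_{Z_{\ell,a}}(\sigma(\ell),d)$ for all large $\ell$.
  This contradicts Lemma~\ref{lemma_select}.
\end{proof}

In \cite{AS} a remote point is used to obtain a lower bound. With
Theorem~\ref{thm_main} we can go in the other direction, if we allow
weights on the coordinates. The weights we obtain are not explicit.

\begin{corollary}\label{coro_remote}
  For each $n$, let $V_n$ be an $\F_2$-linear space of functions
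  $\bits^n\to\F_2$, of dimension quasipolynomial in $n$. Let the help
  functions of $H$ at length $n$ be a basis of $V_n$, followed by zero
  functions. For every constant $\gamma>0$ there are infinitely many $n$
  for which some distribution $\mu$ on $\bits^n$ satisfies
  \[
  \Prob_{x\sim\mu}\,[v(x)\neq K^H(x)]\geq\tfrac12-\gamma
  \qquad\text{for all }v\in V_n .
  \]
\end{corollary}
\begin{proof}
  Suppose not. By the minimax theorem, for every large $n$ there is a
  distribution on $V_n$ whose members agree with $K^H$ at each fixed $x$
  with probability at least $1/2+\gamma$. By Hoeffding's inequality and a
  union bound, there is a list of $O(n/\gamma^2)$ members of $V_n$ such
  that at every $x$ at least a $1/2+\gamma/2$ fraction of them is correct.
  Each member is a parity of help functions. Majority with a constant gap
  has constant-depth circuits of polynomial size \cite{AB}. So $K^H$ has
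  quasipolynomial size $\ACC^0$ circuits with help $H$, contrary to
  Theorem~\ref{thm_main}.
\end{proof}

\subsection{The case of uniform help functions}

For help functions that are themselves explicit, we can use
Theorem~\ref{thm_ikw} in place of Theorem~\ref{thm_collapse}. No padding
is needed, and so we can allow many more help functions.

\begin{lemma}\label{lemma_uniform}
  Assume that $\NEXP\subseteq\Ppoly$, and let $H\in\EXP$. For all $d$, $q$
  and $0<\epsilon\leq1/2$ there are a $\delta>0$ and a language $L\in\EXP$
  with the following property. For infinitely many $n$, no $\AC^0_d[q]$
  circuit of size at most $2^{\lfloor n^\delta\rfloor}$ computes $L$ on
  $\bits^n$ from the first $2^{\lfloor n^{1-\epsilon}\rfloor}$ help
  functions of $H$.
\end{lemma}
\begin{proof}
  We may take $\epsilon$ rational. By Theorem~\ref{thm_ikw} we can apply
  Lemma~\ref{lemma_select} to the empty oracle. Let $T$ ignore $a$ and
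  output the first $m(\ell)$ help functions on $\bits^\ell$. Let $L$ agree
  on $\bits^n$ with $f_{n,a}$, where $a$ is the empty string.
\end{proof}

\begin{theorem}\label{thm_turing}
  The $\NEXP$-complete language $K$ has no polynomial-time Turing
  reduction with $n^{o(1)}$ queries to any language in $\ACC^0$. In
  particular, $\NEXP\nsubseteq\Rm(\ACC^0)$.
\end{theorem}
\begin{proof}
  Suppose that $K$ has such a reduction to a language $S$, and that $S$
  has $\AC^0_d[q]$ circuits $C_0,C_1,\ldots$ of polynomial size. Then
  $\NEXP\subseteq\Ppoly$, and every language in $\NEXP$ reduces to $S$ in
  polynomial time with $n^{o(1)}$ queries.

  As in \cite[Theorem 5]{AS}, we diagonalize over the reductions. Let
  $N_1,N_2,\ldots$ enumerate the deterministic oracle machines, and let
  $t=2^{\lceil\log n\rceil^2}$. For $x\in\bits^n$, $e\leq n$ and a bit
  string $\alpha$ of length at most $n^{1/3}$, run $N_e$ on $x$ for at most
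  $t$ steps, answering its successive queries by the bits of $\alpha$.
  Stop early if it asks a query after $\alpha$ is used up, and call this
  the \emph{pending} query. We define the following help functions, for
  $j\leq t$.
  \begin{itemize}
  \item $\mathrm{acc}_{e,\alpha}(x)=1$ if the run accepts after asking
    exactly $|\alpha|$ queries.
  \item $\mathrm{len}_{e,\alpha,j}(x)=1$ if there is a pending query of
    length $j$.
  \item $\mathrm{bit}_{e,\alpha,j}(x)=1$ if there is a pending query whose
    $j$th bit is $1$.
  \end{itemize}
  For large $n$ there are fewer than $2^{\lfloor\sqrt n\rfloor}$ of these
  functions, and in their natural order they form an oracle $H\in\EXP$.
  Let $\delta$ and $L$ be given by Lemma~\ref{lemma_uniform} for depth
  $d+5$, modulus $q$ and $\epsilon=1/2$.

  Since $L\in\EXP$, some $N_e$ with oracle $S$ decides $L$ in time $n^c$
  with at most $r(n)=n^{o(1)}$ queries. Let $n$ be large, and put
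  \[
  \mathrm{ans}_\alpha=\bigvee_{j\leq n^c}\Bigl(\mathrm{len}_{e,\alpha,j}
  \wedge C_j(\mathrm{bit}_{e,\alpha,1},\ldots,\mathrm{bit}_{e,\alpha,j})
  \Bigr).
  \]
  If $\alpha$ consists of correct answers and there is a pending query,
  then $\mathrm{ans}_\alpha$ is the correct answer to it. Writing
  $\alpha_{<i}$ for the first $i-1$ bits of $\alpha$, we conclude that on
  $\bits^n$
  \[
  L=\bigvee_{|\alpha|\leq r(n)}\Bigl(\mathrm{acc}_{e,\alpha}\wedge
  \bigwedge_{i\leq|\alpha|}\bigl[\mathrm{ans}_{\alpha_{<i}}=\alpha_i\bigr]
  \Bigr).
  \]
  This is an $\AC^0_{d+5}[q]$ circuit of size $2^{n^{o(1)}}$ over the help
  functions. It exists for all large $n$, which contradicts the choice of
  $L$.
\end{proof}

A set is \emph{sparse} if it has polynomially many strings of each
length. Watanabe \cite{Wa} showed that no sparse set is hard for $\E$
under conjunctive or disjunctive reductions; see \cite{Hi} for later
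work. For $\NEXP$ we can allow any constant depth.

\begin{corollary}
  Fix $d$ and $q$. No sparse set is $\NEXP$-hard under polynomial-time
  reductions that output a list of queries together with an $\AC^0_d[q]$
  circuit to be applied to the answers.
\end{corollary}
\begin{proof}
  Pad the output of such a reduction from $K$ to a fixed format. The
  queries are encoded by strings of one length, and the circuit is
  layered and given by its gate types and the adjacency matrices between
  its layers. Membership of an encoded query in the sparse set is decided
  by a DNF of polynomial size. Each layer of the circuit can be evaluated
  in constant depth, using the adjacency bits to mask the values of the
  previous layer. So the formatted strings that evaluate to $1$ form a
  language in $\ACC^0$, and $K$ many-one reduces to it. This contradicts
  Theorem~\ref{thm_turing}.
\end{proof}

Lemma~\ref{lemma_uniform} also lets every help function carry its own
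advice.

\begin{corollary}
  For all $d$, $q$ and $0<\epsilon\leq1/2$, some language in $\NEXP$ is
  not computed by any polynomial size $\AC^0_d[q]$ circuits whose inputs
  are bits $F(x,\alpha_1),F(x,\alpha_2),\ldots$, where $F$ is computable
  in polynomial time and the $\alpha_i$ are arbitrary advice strings of
  length at most $n^{1-\epsilon}$.
\end{corollary}
\begin{proof}
  Otherwise $\NEXP\subseteq\Ppoly$. For each $e\leq n$ and each $\alpha$ of
  length at most $n^{1-\epsilon}$, take as a help function the output bit
  of the $e$th deterministic machine on $(x,\alpha)$, run for
  $2^{\lceil\log n\rceil^2}$ steps. For large $n$ there are at most
  $2^{\lfloor n^{1-\epsilon/2}\rfloor}$ of these functions. The language
  given by Lemma~\ref{lemma_uniform}, with $\epsilon/2$ in place of
  $\epsilon$, has no circuits of the stated form, a contradiction.
\end{proof}

\begin{remark}
  The hard functions $f_{\ell,a}$ are computed deterministically.
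  Nondeterminism enters only in Section~\ref{section_witness}, where we
  obtain small witnesses from the assumption that the lower bound fails.
  We do not know how to obtain them from the weaker assumption that
  $\EXP\subseteq\Rm(\AC^0)$. This is what separates
  Theorem~\ref{thm_turing} from the second problem of \cite{AS}.
\end{remark}

\end{document}
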